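\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\xra}{\xrightarrow}
\newcommand{\xla}{\xleftarrow}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CC}{\mathscr C}
\newcommand{\CK}{\mathscr K}
\newcommand{\CM}{\mathscr M}
\newcommand{\CN}{\mathscr N}
\newcommand{\CV}{\mathscr V}
\newcommand{\CX}{\mathscr X}
\newcommand{\CY}{\mathscr Y}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Dual}{\mathrm{Dual}}
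\newcommand{\bCat}{\mathbf{Cat}}
\newcommand{\bMod}{\mathbf{Mod}}
\newcommand{\bDual}{\mathbf{Dual}}
\newcommand{\bPr}{\mathbf{Pr}}
\newcommand{\Csp}{\mathbf{Csp}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cyl}{Cyl}

\begin{document}

\title{Objective localizing invariants\\ and 2-categories of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small\emph{Key words and phrases:} module; distributor; collage; cospan; homodular functor; stable $\infty$-category; dg-category; localizing invariant; excision}

\section*{Introduction}

Street \cite{St26}, following an idea of Joyal \cite{Jo}, proposes to view the passage from functors to modules as a universal homology theory of an objective kind. Its values are categories rather than groups, and excision becomes the invertibility of a mate. This differs from the familiar description of modules as a free cocompletion of the base of enrichment \cite{CKW,GS}.

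Stable $\infty$-categories, and dg-categories, have exact sequences, so for them one can ask for homology theories in the literal sense. Those with values in spectra are the \emph{localizing invariants} of \cite{Ta,BGT}, such as algebraic $K$-theory. The universal one lands in noncommutative motives, whose mapping spectra are at least as hard to compute as $K$-theory. Our purpose is to classify the \emph{objective} localizing invariants. These are the functors, defined only on the $(\infty,1)$-category of small idempotent complete stable $\infty$-categories, which take exact sequences to exact sequences of stable $\infty$-categories or of objects in a locally stable $(\infty,2)$-category. Nothing is assumed about natural transformations, pushouts or infinite colimits.

The main result, Theorem~\ref{main}, is that exactness alone produces all the modules. Provided the target has finite products and its central idempotents split, \emph{every objective localizing invariant is uniquely of the form
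\[
A\longmapsto U(A)\times U'(A^{\op}),
\]
where $U$ and $U'$ are locally exact $2$-functors on the $(\infty,2)$-category of stable $\infty$-categories and all modules between them.} So objective localizing motives form two copies of the Morita $(\infty,2)$-category. The same theorem shows that objective additive motives form two copies of the $(\infty,2)$-category of exact functors.

Sections 1 and 2 collect facts about collages, cospans and equipment. Section 3, where nothing is assumed stable, proves a universal property of modules between categories enriched in any presentably symmetric monoidal $\infty$-category. Its closest predecessors, both bicategorical, are Theorem 4.7 of \cite{St26} and the extension theorem of B\'ilkov\'a, Kurz, Petri\c san and Velebil \cite{BKPV}. The former needs a stronger hypothesis than the one stated; see Example~\ref{counter}. Our proof combines the idea from \cite{St80,CJSV} that modules are coreflective among cospans with the universal property of spans \cite{He,GR,Ma}.

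Section 4 derives the hypotheses of Section 3 from exactness. The key is that a stable arrow category contains three copies of the original category, any two of them complementary. This forces an invariant to split into a covariant and a contravariant part, and then forces excision. Section 5 contains the main theorem and an objective form of Efimov's extension theorem \cite{Ef1}. Section 6 gives a uniqueness theorem of Eilenberg--Steenrod type: the objective localizing invariants preserving filtered colimits are exactly the functors $A\mapsto (A\ot D)\times(A^{\op}\ot D')$.

\tableofcontents

\section{Embeddings, collages and cospans}

From now on ``category'' means $(\infty,1)$-category and ``2-category'' means $(\infty,2)$-category, so that ordinary categories and bicategories are included. We write $\Fun(\CM,\CX)$ for the 2-category of 2-functors and strong transformations, enlarging the universe when necessary. Adjunctions and mates are calculated in the homotopy bicategory. A right adjoint of $f$ is denoted by $f^*$, with unit $\eta$ and counit $\eps$. A morphism with a right adjoint is a \emph{map}; it is an \emph{embedding} when the unit is invertible.

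If $i$ and $k$ are maps, the \emph{mate} of a commutative square
\begin{equation}\label{square}
\begin{aligned}
\xymatrix{
A \ar[d]_{f} \ar[rr]^{i} && X \ar[d]^{h} \\
Y \ar[rr]_{k} && P}
\end{aligned}
\end{equation}
is the composite $fi^*\Ra k^*kfi^*\cong k^*hii^*\Ra k^*h$. When $k$ is an embedding, the mate is invertible if and only if $k^*h\eps$ is. A transformation $T\to T'$ is \emph{adjointable at $i$} when its naturality square, with $Ti$ and $T'i$ horizontal, has invertible mate.

Given $A\xra{a}X\xla{b}B$ and $X\xra{g}Z$ with $a$ and $ga$ maps, write
\[
\theta_g : a^*b\Ra (ga)^*gb
\]
for the transpose of $g\eps b$. These 2-cells respect composition in $g$ and are preserved by 2-functors. If $g$ is a map then $\theta_g=a^*\eta b$, which is invertible when $g$ is an embedding.

\begin{lemma}\label{recognize}
Suppose $ri\cong 1$, and suppose $\eps: ir\Ra 1$ is such that $r\eps$ and $\eps i$ are invertible. Then $i$ is an embedding with right adjoint $r$ and counit $\eps$.
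\end{lemma}
\begin{proof}
Both triangle composites formed from $\eps$ and the given isomorphism are invertible. So $u\mapsto \eps y\cdot iu$ is a bijection from 2-cells $x\Ra ry$ to 2-cells $ix\Ra y$; that is, $\eps$ is a counit. Its unit satisfies $\eps i\cdot i\eta=1$. Hence $i\eta$, $ri\eta$ and $\eta$ are invertible.
\end{proof}

A \emph{collage} of a morphism $B\xra{m}A$ in a 2-category $\CM$ is a cospan $A\xra{i}C(m)\xla{j}B$ with a 2-cell $\gamma: im\Ra j$ which identifies $\CM(C(m),Z)$, for every $Z$, with the category of triples
\[
(A\xra{a}Z,\ B\xra{b}Z,\ am\Ra b).
\]
The next lemma is a version of Propositions 1.4 and 1.5 of \cite{St26}.

\begin{lemma}\label{collage}
Suppose the collages mentioned below exist.
\begin{itemize}
\item[(i)] The injection $A\xra{i}C(m)$ is an embedding, and the transpose $m\Ra i^*j$ of $\gamma$ is invertible.
\item[(ii)] For $A\xra{a}X\xla{b}B$ with $a$ an embedding, the morphism $C(a^*b)\xra{\kappa}C(b)$ given by the triple $(ia,\,j,\,\gamma\cdot i\eps b)$ is an embedding.
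\end{itemize}
\end{lemma}
\begin{proof}
We apply Lemma~\ref{recognize}. For (i), take $r=(1_A,m,1_m)$ and the 2-cell $ir\Ra 1$ with components $(1_i,\gamma)$. All that is required follows from $r\gamma=1_m$.

For (ii), use primes for the structure of $C(a^*b)$ and take $r=(i'a^*,j',\gamma')$. Then $(i'\eta,1_{j'})$ is an isomorphism $1\cong r\kappa$, and $(i\eps,1_j)$ is a 2-cell $\kappa r\Ra 1$. Its whiskerings by $\kappa$ and $r$ are invertible because $\eps a$ and $a^*\eps$ are.
\end{proof}

We need the dual of the universal property of spans. This goes back to Hermida \cite{He} for bicategories and to Gaitsgory and Rozenblyum \cite{GR} in general. The form used here is Macpherson's \cite{Ma}, reviewed in Section 2 of \cite{EH}; for the Grothendieck construction assumed in \cite{Ma}, see \cite{Nu}.

Let $I$ be a class of morphisms in a category $\CK$ which contains the equivalences and is closed under composition. Suppose pushouts of members of $I$ along arbitrary morphisms exist and lie in $I$. There is a 2-category $\Csp(\CK,I)$ with an essentially surjective functor from $\CK$. Its hom from $B$ to $A$ is the category of cospans $A\xra{a}X\xla{b}B$ with $a\in I$, and all morphisms of cospans. Composition is by pushout. In $\Csp(\CK,I)$ that cospan is the composite $a^*b$, and a morphism $g$ of cospans is, naturally in $g$, the 2-cell $\theta_g$.

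\begin{theorem}[\cite{Ma}]\label{cospans}
For each 2-category $\CX$, restriction identifies $\Fun(\Csp(\CK,I),\CX)$ with the following locally full sub-2-category of $\Fun(\CK,\CX)$. The objects are the functors taking members of $I$ to maps, and pushouts \eqref{square} with $i\in I$ to squares with invertible mate. The morphisms are the transformations adjointable at all members of $I$.
\end{theorem}

\begin{lemma}\label{local}
Suppose $\Phi:\CC\to\CM$ is an essentially surjective 2-functor whose effect on each hom has a fully faithful left adjoint. Then $\Fun(\CM,\CX)\to\Fun(\CC,\CX)$ is fully faithful. Its image consists of the 2-functors inverting the counits of these adjunctions.
\end{lemma}
\begin{proof}
Regard 2-categories as complete Segal objects in categories, with a groupoid in degree $0$. Let $\CN$ be the Segal object with $\CN_0=\CC_0$ and with the homs of $\CM$. Then $\CM$ is the completion of $\CN$ \cite{GH}, so $\Map(\CM,\CX)\simeq\Map(\CN,\CX)$.

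Fibrewise over the groupoid $\CC_0^{n+1}$, the functor $\CC_n\to\CN_n$ is a product of functors with fully faithful left adjoints. So it has such an adjoint and is the localization at the counits. Thus each $\Map(\CN_n,\CX_l)\to\Map(\CC_n,\CX_l)$ is an inclusion of components. Taking the end over $\Delta$, so is $\Map(\CN,\CX)\to\Map(\CC,\CX)$. Its image consists of the simplicial morphisms inverting the counits in every degree, and by the Segal condition it suffices to test degree $1$. Finally, replace $\CX$ by $\Fun(\CY,\CX)$ for arbitrary $\CY$, where invertibility of 2-cells is tested pointwise.
\end{proof}

\section{The 2-categories of modules}

The following definition isolates what we need from Definition 4.3 and Proposition 4.6 of \cite{St26}, which build on \cite{Wo,CJSV}. Notice that the domain has no non-invertible 2-cells, and that its morphisms need not all become maps.

\begin{definition}\label{equip}
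\emph{Module equipment} for a category $\CK$ is an essentially surjective functor $\CQ:\CK\to\CM$ into a 2-category satisfying two conditions. We suppress $\CQ$ in the notation, and call a morphism of $\CK$ an \emph{embedding} when it is one in $\CM$.
\begin{itemize}
\item[E1.] An embedding $i$ has a pushout \eqref{square} in $\CK$ along every $f$. Moreover, $k$ is an embedding and the mate is invertible in $\CM$.
\item[E2.] Each $B\xra{m}A$ in $\CM$ has a collage whose cospan comes from $\CK$ and is universal there too: for all $A\xra{a}Z\xla{b}B$ in $\CK$, the assignment $g\mapsto g\gamma$ is an equivalence from the space of morphisms of cospans $C(m)\to Z$ in $\CK$ to the space of 2-cells $am\Ra b$.
\end{itemize}
\end{definition}

Let $\CV$ be a presentably symmetric monoidal category. Write $\bPr_\CV$ for the 2-category of presentable $\CV$-module categories and cocontinuous $\CV$-linear functors. Its homs have colimits, preserved by composition, and its limits are formed on underlying categories. A morphism is a map precisely when its right adjoint functor preserves colimits and the action of $\CV$. This gives a criterion:
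\begin{itemize}
\item[$(*)$] if $X_\lambda\xra{u_\lambda}P$ are maps whose right adjoints are jointly conservative, then $P\xra{g}Z$ is a map if and only if all the $gu_\lambda$ are.
\end{itemize}
The constructions in the next proof are well known; compare \cite{CDW,HRS}.

\begin{proposition}\label{Pr}
The inclusion into $\bPr_\CV$ of its category of maps is module equipment.
\end{proposition}
\begin{proof}
For E1, let $P$ be the pullback of $X\xra{i^*}A\xla{f^*}Y$, and name its projections $h^*$ and $k^*$. Put
\[
ky=(if^*y,\ y),\qquad hx=(x+_{ii^*x}if^*fi^*x,\ fi^*x).
\]
For $(x',y')\in P$, the universal properties of these pushouts and pullbacks give
\begin{align*}
\Map(ky,(x',y'))&\simeq\Map(y,y'),\\
\Map(hx,(x',y'))&\simeq\Map(x,x')\times_{\Map(i^*x,f^*y')}\Map(fi^*x,y')\simeq\Map(x,x').
\end{align*}
The calculation applies equally when $x,y,x',y'$ are morphisms out of any object of $\bPr_\CV$. So $h\dashv h^*$ and $k\dashv k^*$ in $\bPr_\CV$. By construction, $k$ is an embedding and the mate is the identity of $fi^*$. The square of left adjoints is a pushout in $\bPr_\CV$ by Section 5.5.3 of \cite{HTT}, and so a pushout in the category of maps by $(*)$.

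For E2, let $C(m)$ be the category of triples $(a\in A,\ b\in B,\ mb\to a)$. The projections to $A$ and $B$ are right adjoint to the embeddings
\[
ia=(a,\,0,\,0\to a),\qquad jb=(mb,\,b,\,1_{mb}),
\]
where $0$ is initial, and $\gamma$ is evident. The identity of $C(m)$ is the pushout of $ii^*\Leftarrow imj^*\Ra jj^*$. Therefore $(u,v,um\Ra v)\mapsto ui^*+_{umj^*}vj^*$ is inverse to restriction along $(i,j,\gamma)$. This proves that we have a collage, and $(*)$ gives the rest.
\end{proof}

In both constructions the new object is generated by the images of its two injections. This leads to further examples.

\begin{example}\label{exV}
By \cite{RZ}, a small $\CV$-category amounts to an object of $\bPr_\CV$, its presheaf category, with a marked set of atomic generators. A $\CV$-functor amounts to a map preserving the marking. Let $\CV\text{-}\bMod$ be the full sub-2-category of $\bPr_\CV$ on the presheaf categories. Marking pushouts and collages by the union of the images of the given markings, we see that $\CV\text{-}\Cat\to\CV\text{-}\bMod$ is module equipment. The embeddings are the fully faithful $\CV$-functors.
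\end{example}

\begin{example}\label{exMod}
Call $R$ a \emph{rigid base} when it is a small, idempotent complete, stable symmetric monoidal category in which all objects have duals. Examples are finite spectra, and perfect complexes over a commutative ring. Write $\Cat_R$ for the category of small, idempotent complete, stable $R$-module categories and exact $R$-linear functors. Over a ring this is the Morita homotopy theory of dg-categories. The duality $R\simeq R^{\op}$ makes $A\mapsto A^{\op}$ an autoequivalence of $\Cat_R$.

For $\CV=\Ind R$, the functor $\Ind$ identifies $\Cat_R$ with the category of compactly generated objects of $\bPr_\CV$ and maps; see Section 4 of \cite{HSS}. Let $\bMod_R$ be the full sub-2-category of $\bPr_\CV$ on those objects. Its morphisms are the modules between objects of $\Cat_R$. Since maps preserve compact objects, $\Cat_R\to\bMod_R$ is module equipment.
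\end{example}

\begin{example}\label{exCat}
Let $\bCat_R$ be the locally full sub-2-category of $\bMod_R$ consisting of the maps. It is $\Cat_R$ with the natural transformations restored. Then $\Cat_R\to\bCat_R$ is also module equipment. Its embeddings are the \emph{split embeddings}: those $i$ for which $i^*$ is again a map. Indeed, $(*)$ gives E2. For E1, the morphism $k^*$ is a map because $k^*k\cong1$ and $k^*h\cong fi^*$ are.
\end{example}

\begin{example}\label{exDual}
Let $\bDual_R$ be the full sub-2-category of $\bPr_{\Ind R}$ on the retracts of objects of $\bMod_R$, and let $\Dual_R$ be its category of maps. These are the dualizable objects, and they are closed under pushouts of maps \cite{Ef1,Ra}. They are closed under collages, since each morphism between them is a retract of one in $\bMod_R$. So $\Dual_R\to\bDual_R$ is module equipment.
\end{example}

\section{Strong homodularity and equipment}

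Fix module equipment $\CQ:\CK\to\CM$. The \emph{cylinder} on $A$ is the collage
\[
A\xra{i_0}\Cyl A\xla{i_1}A
\]
of $1_A$. The identity 2-cell of $1_A$ determines a morphism $\Cyl A\xra{p}A$ in $\CK$ with $pi_0\cong 1\cong pi_1$.

\begin{definition}\label{homodular}
A functor $T:\CK\to\CX$ into a 2-category is \emph{strongly homodular} when
\begin{itemize}
\item[H1.] it takes embeddings to embeddings;
\item[H2.] it takes each pushout \eqref{square} of an embedding $i$ to a square with invertible mate;
\item[H3.] $\theta_{Tp}:(Ti_0)^*Ti_1\Ra 1_{TA}$ is invertible for all $A$.
\end{itemize}
A transformation between such functors is \emph{adjointable} when it is adjointable at all embeddings.
\end{definition}

Condition H3 fixes an orientation. On ordinary categories, $A\mapsto\CQ(A^{\op})$ satisfies H1 and H2 but not H3. The invertibility of units in H1 is absent from Definition 3.1 of \cite{St26}, and some such condition is necessary.

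\begin{example}\label{counter}
Take an ordinary category to its set of connected components, regarded as an object of the bicategory of cospans of sets. This pseudofunctor takes all functors to maps and all bipushouts to squares with invertible mate. So it is homodular in the sense of \cite{St26}. An extension to modules would take the fully faithful functor $\emptyset\to1$ to an embedding. However, the relevant unit goes from the cospan $\emptyset\to\emptyset\leftarrow\emptyset$ to the cospan $\emptyset\to1\leftarrow\emptyset$, and is not invertible. Thus Theorem 4.7 of \cite{St26} fails as stated.
\end{example}

\begin{theorem}\label{universal}
For every 2-category $\CX$, restriction along $\CQ$ identifies $\Fun(\CM,\CX)$ with the locally full sub-2-category of $\Fun(\CK,\CX)$ consisting of the strongly homodular functors and adjointable transformations.
\end{theorem}
\begin{proof}
The functor $\CQ$ is strongly homodular by E1 and Lemma~\ref{collage}(i). Hence so is its composite with any 2-functor.

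Let $\CC=\Csp(\CK,I)$, where $I$ is the class of embeddings. By Theorem~\ref{cospans}, $\CQ$ extends to $\Phi:\CC\to\CM$, which takes a cospan $(a,b)$ to $a^*b$ and a morphism $g$ to $\theta_g$. By Lemma~\ref{collage}(i), the cospan $C(m)$ lies in $\CC(B,A)$ and $\gamma$ transposes to an isomorphism $m\cong\Phi C(m)$. The composite of that isomorphism with $\theta_g$ is the transpose of $g\gamma$. So E2 says that $m\mapsto C(m)$ is a fully faithful left adjoint to $\Phi:\CC(B,A)\to\CM(B,A)$.

Now let $T$ be strongly homodular, and let $\widehat T:\CC\to\CX$ be its extension. By Theorem~\ref{cospans} and Lemma~\ref{local}, it remains only to show that $\widehat T$ inverts the counit at each cospan $E=(A\xra{a}X\xla{b}B)$.

Regard $p$ as a 2-cell $\Cyl B\Ra 1_B$ in $\CC$. By H3, both $\Phi$ and $\widehat T$ invert it, and so they invert its whiskering $E\circ\Cyl B\Ra E$. The vertex of $E\circ\Cyl B$ is the pushout of $i_0$ along $b$. A morphism of $\CK$ from this pushout to $Z$ amounts to $X\xra{x}Z\xla{y}B$ together with a 2-cell $xb\Ra y$. So, by E2, the composite $E\circ\Cyl B$ is the cospan
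\[
A\xra{ia}C(b)\xla{j}B.
\]
Again by E2, the morphism $\kappa$ of Lemma~\ref{collage}(ii) is a morphism of cospans in $\CK$. It is an embedding, so H1 shows that $\Phi\kappa=\theta_\kappa$ and $\widehat T\kappa=\theta_{T\kappa}$ are invertible. We have obtained a 2-cell
\[
C(a^*b)\Ra E\circ\Cyl B\Ra E
\]
inverted by both $\Phi$ and $\widehat T$. Since $\Phi$ inverts it and its domain lies in the image of the left adjoint, it is isomorphic to the counit at $E$.
\end{proof}

We write $\bar T:\CM\to\CX$ for the extension of $T$. In terms of the collage of $m$, it is given by $\bar Tm\cong(Ti)^*Tj$. With Example~\ref{exV}, the theorem presents the 2-category $\CV\text{-}\bMod$ in terms of the mere category $\CV\text{-}\Cat$.

\section{Additive and localizing functors}

A 2-category is \emph{locally stable} when its homs are stable and composition is exact in each variable. A 2-functor between two such is \emph{locally exact} when it is exact on homs. A pair $A\xra{c}Y\xra{q}B$ in a locally stable 2-category is \emph{exact} when $c$ is an embedding, $q$ is a map with invertible counit, $qc\cong0$, and
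\begin{equation}\label{triangle}
cc^*\Ra 1_Y\Ra q^*q
\end{equation}
is a cofibre sequence. The null-homotopy in \eqref{triangle} is unique, since $\Map(cc^*,q^*q)\simeq\Map(qcc^*,q)$ is contractible. Locally exact 2-functors preserve exact pairs. For a map $a$ and a morphism $b$ into $Y$, whiskering gives a cofibre sequence
\begin{equation}\label{verdier}
a^*cc^*b\Longrightarrow a^*b\overset{\theta_q}{\Longrightarrow}(qa)^*qb.
\end{equation}

In this section $\CK$ is $\Cat_R$ or $\Dual_R$, and $\CX$ is locally stable. Embeddings and exact pairs in $\CK$ are understood as in $\bPr_{\Ind R}$. Taking $Y=0$ in the proof of Proposition~\ref{Pr} shows that the exact pairs are the embeddings followed by their cokernels. In $\Cat_R$ they are thus the usual exact sequences of \cite{BGT,HSS}, also called Karoubi sequences.

The cylinder on $A$ is its category of arrows. It sits in three exact pairs $A\xra{i_k}\Cyl A\xra{q_k}A$:
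\begin{equation}\label{three}
\begin{array}{lll}
i_0a=(0\to a), & i_1a=(a\xra{1}a), & i_2a=(a\to0),\\[2pt]
q_0=\text{source}, & q_1=\text{cofibre}, & q_2=\text{target}=p.
\end{array}
\end{equation}
For $k\neq l$ the composite $q_ki_l$ is an equivalence. When $\CK=\Cat_R$, these pairs are already exact in $\bCat_R$.

\begin{definition}
A functor $T:\CK\to\CX$ is \emph{additive} when it takes the pairs \eqref{three}, for all $A$, to exact pairs. It is \emph{localizing} when it takes all exact pairs to exact pairs.
\end{definition}

In particular, a functor taking split exact sequences to exact pairs is additive. For a second rigid base $S$, a functor $\Cat_R\to\Cat_S$ is localizing as a functor into $\bMod_S$ precisely when it preserves exact sequences.

When calculating in $\CX$ we often write $f$ for $Tf$ and $f^*$ for $(Tf)^*$. For additive $T$, define endomorphisms
\[
e_+=i_0^*i_1,\qquad e_-=i_1^*i_0
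\]
of $TA$. The two instances of $\theta_p$ are 2-cells $\theta_\pm:e_\pm\Ra1_{TA}$.

\begin{lemma}\label{key}
Suppose $T$ is additive and $k\ne l$.
\begin{itemize}
\item[(i)] If $z$ is a morphism into $T\Cyl A$ with $i_k^*z\cong0\cong i_l^*z$, then $z\cong0$.
\item[(ii)] $i_k^*i_l\,i_l^*i_k\cong0$.
\item[(iii)] $(\theta_+,\theta_-):e_+\oplus e_-\Ra1_{TA}$ is invertible.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By \eqref{triangle}, $z\cong q_k^*q_kz$. So $0\cong i_l^*z\cong(q_ki_l)^*q_kz$. As $q_ki_l$ is an equivalence, $q_kz$ is zero, and so is $z$.

(ii) By \eqref{verdier}, this is the fibre of $\theta_{q_l}:i_k^*i_k\Ra(q_li_k)^*q_li_k$. That 2-cell is invertible because the units of $i_k$ and $q_li_k$ are.

(iii) Consider the interchange square
\[
\xymatrix{
e_+e_- \ar@{=>}[d]_{\theta_+e_-} \ar@{=>}[rr]^{e_+\theta_-} && e_+ \ar@{=>}[d]^{\theta_+}\\
e_- \ar@{=>}[rr]_{\theta_-} && 1_{TA}\ .}
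\]
Its total fibre is the composite of the fibres of $\theta_+$ and $\theta_-$. By \eqref{verdier} for the pair $(i_2,p)$, this is
\[
(i_0^*i_2\,i_2^*i_1)(i_1^*i_2\,i_2^*i_0)\cong i_0^*i_2\,(i_2^*i_1\,i_1^*i_2)\,i_2^*i_0,
\]
which vanishes by (ii). So the square is a pushout. Its corner $e_+e_-$ also vanishes by (ii).
\end{proof}

Call $Z\xra{z}TA$ \emph{positive} when there is a 2-cell $i_0z\Ra i_1z$ which $p$ takes to $1_z$. Such 2-cells transpose to sections of $\theta_+z$. By Lemma~\ref{key}(iii), $z$ is positive if and only if $e_-z\cong0$, and then the 2-cell is unique. Define \emph{negative} by interchanging $i_0$ and $i_1$. We call $T$ positive, or negative, when every $1_{TA}$ is. Thus $T$ is positive precisely when it satisfies H3.

Say that \emph{central idempotents split} in $\CX$ when, for each decomposition $1_Y\cong e\oplus e'$, the full subpresheaf of $\CX(-,Y)$ consisting of the $z$ with $e'z\cong0$ is representable. This holds in $\bCat_S$, $\bMod_S$, $\bDual_S$ and $\bPr_{\Ind S}$.

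\begin{proposition}\label{split}
Suppose $\CX$ has finite products and its central idempotents split. Then $(T_+,T_-)\mapsto T_+\times T_-$ is an equivalence from the product of the categories of positive and of negative additive functors $\CK\to\CX$ to the category of all additive functors. The same holds for localizing functors.
\end{proposition}
\begin{proof}
In a locally stable 2-category a product projection has the corresponding injection as both left and right adjoint. It follows that a product of two morphisms is a map if and only if both are, and then that a product of two pairs is exact if and only if both are.

Let $T$ be additive. We have $z\cong e_+z\oplus e_-z$ naturally in $z$, with $e_+e_-\cong0\cong e_-e_+$. So $\CX(Z,TA)$ is the product of its full subcategories of positive and of negative morphisms. Composition with $Tf$ preserves these subcategories, because $\Cyl f$ commutes with $i_0$, $i_1$ and $p$. They are therefore represented by functors $T_\pm:\CK\to\CX$ with $T\simeq T_+\times T_-$. By the first paragraph, the factors are additive, and are localizing if $T$ is. They have the required signs because the $e_\pm$ of a product are formed factorwise.

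Finally, each component of a transformation between functors of opposite signs is both positive and negative, and hence zero. So the space of such transformations is contractible.
\end{proof}

We now turn to excision, beginning with split embeddings.

\begin{proposition}\label{addexc}
Each positive additive $T:\Cat_R\to\CX$ is strongly homodular for the equipment $\Cat_R\to\bCat_R$. All transformations between such functors are adjointable at split embeddings.
\end{proposition}
\begin{proof}
Let $\gamma_A:Ti_0\Ra Ti_1$ be the unique 2-cell which $Tp$ takes to the identity of $1_{TA}$. For $A'\xra{u}A$, uniqueness gives $\gamma_A\,Tu=T(\Cyl u)\,\gamma_{A'}$. A 2-cell $\phi$ in $\bCat_R(A,B)$ is classified by some $\tilde\phi:\Cyl A\to B$; put $T\phi=(T\tilde\phi)\gamma_A$.

We claim that $(Tv)(T\phi)(Tu)$ is invertible whenever $v\phi u$ is. Indeed, it equals $T(v\tilde\phi\Cyl u)\,\gamma_{A'}$. The morphism $v\tilde\phi\Cyl u$ classifies the invertible 2-cell $v\phi u$ and so factors through $p$, while $Tp$ inverts $\gamma_{A'}$.

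Let $A\xra{i}X$ be a split embedding with right adjoint $r$ and counit $\eps$. By the claim and Lemma~\ref{recognize}, $Ti$ is an embedding with right adjoint $Tr$ and counit $T\eps$. This is H1. In a pushout \eqref{square}, let $r'$ be the right adjoint of $k$. Then $r'h\eps$ is invertible, and so $T(r'h)\,T\eps$ is invertible. This is H2, and H3 is positivity.

For a transformation $\alpha:T\to T'$ we need $(T'r)\alpha_X(T\eps)$ to be invertible. It is isomorphic to $\alpha_A(Tr)(T\eps)$, which is invertible by the claim.
\end{proof}

For general embeddings we first observe that every $A\xra{f}Y$ in $\CK$ factors as
\begin{equation}\label{factor}
A\xra{j}C(f)\xra{q}Y,
\end{equation}
where $j$ is an embedding and $q$ is the cokernel of an embedding $n$. Namely, $q$ takes $(y,a,fa\to y)$ to $y$, and $na=(0,a,fa\to0)$. The right adjoints are given by $q^*y=(y,f^*y,\eps y)$ and by the fibre of $a\to f^*y$. It follows that a localizing functor takes every morphism to a map. The use of such lax gluings to reduce excision to exact sequences is familiar in $K$-theory from \cite{LT}.

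\begin{lemma}\label{orth}
Suppose $T$ is localizing, and let $A\xra{u}A\times B\xla{v}B$ be the injections. Then $(Tu)^*Tv\cong0$.
\end{lemma}
\begin{proof}
Fix $B$, and write $H_A=(Tu)^*Tv:TB\to TA$. For $A\xra{g}A'$, the 2-cell $\theta_{g\times1}$ has the form $H_A\Ra g^*H_{A'}$. These 2-cells respect composition and are invertible when $g$ is an embedding.

Put $C=\Cyl A$. The morphism $p\times1_B$ is the cokernel of the embedding $A\xra{i_2}C\xra{u}C\times B$. So, by \eqref{verdier}, the fibre of $\theta_{p\times1}:H_C\Ra p^*H_A$ is
\[
u^*u\,i_2i_2^*\,u^*v\ \cong\ i_2i_2^*H_C\ \cong\ i_2H_A.
\]
For $k=0,1$, the composite
\[
H_A\Longrightarrow i_k^*H_C\Longrightarrow i_k^*p^*H_A
\]
is invertible since $pi_k\cong1$. Its first factor is invertible since $i_k$ is an embedding. So its second factor is invertible, which means $i_k^*i_2H_A\cong0$. By Lemma~\ref{key}(i), $i_2H_A\cong0$. Hence $H_A\cong i_2^*i_2H_A\cong0$.
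\end{proof}

\begin{proposition}\label{locexc}
A localizing functor takes every pushout \eqref{square} of an embedding $i$ to a square with invertible mate.
\end{proposition}
\begin{proof}
Mates respect pasting and embeddings are stable under pushout. By \eqref{factor}, there are two cases to consider.

Suppose $f$ is an embedding. Then so are $h$, $k$ and $c=hi\cong kf$. The cokernel of $c$ is the morphism $P\xra{q}X/A\times Y/A$ induced by the cokernels of $i$ and $f$. Thus $qh$ and $qk$ factor through the two injections, and Lemma~\ref{orth} gives $(qk)^*qh\cong0$ in $\CX$. By \eqref{verdier}, the counit induces an isomorphism $k^*cc^*h\cong k^*h$. The units of $k$ and $h$ give an isomorphism
\[
fi^*\cong k^*kf\,i^*h^*h\cong k^*cc^*h.
\]
By a triangle identity for $h$, the composite of these isomorphisms is the mate.

Suppose instead that $f$ is the cokernel of an embedding $n$. Then $h$ is the cokernel of the embedding $in$. Since all four sides of the square become maps, the mate can be written as
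\[
fi^*\Longrightarrow fi^*h^*h\cong ff^*k^*h\Longrightarrow k^*h,
\]
using the unit of $h$ and the counit of $f$. That counit is invertible. By \eqref{triangle}, the first 2-cell has fibre $fi^*in\,n^*i^*\cong fn\,n^*i^*\cong0$.
\end{proof}

\section{Universal objective invariants}

\begin{theorem}\label{main}
Let $R$ be a rigid base and $\CX$ a locally stable 2-category.
\begin{itemize}
\item[(i)] Restriction is an equivalence from the 2-category of locally exact 2-functors $\bCat_R\to\CX$ to the 2-category of positive additive functors $\Cat_R\to\CX$ and all transformations.
\item[(ii)] Restriction is an equivalence from the 2-category of locally exact 2-functors $\bMod_R\to\CX$ to the 2-category of positive localizing functors $\Cat_R\to\CX$ and transformations adjointable at all embeddings. The same holds for $\Dual_R\to\bDual_R$.
\item[(iii)] Suppose $\CX$ has finite products and its central idempotents split. Then
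\[
(U,U')\longmapsto\bigl(A\mapsto U(A)\times U'(A^{\op})\bigr)
\]
is an equivalence from the space of pairs of locally exact 2-functors $\bMod_R\to\CX$ to the space of all localizing functors $\Cat_R\to\CX$. Likewise, pairs of locally exact 2-functors $\bCat_R\to\CX$ classify all additive functors.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\CK\to\CM$ be the equipment of Example~\ref{exCat} in case (i), and of Example~\ref{exMod} or \ref{exDual} in case (ii). A locally exact 2-functor on $\CM$ preserves exact pairs, and its restriction satisfies H3. So the restriction is of the stated kind.

Conversely, a functor $T$ of the stated kind is strongly homodular, by Proposition~\ref{addexc} in case (i) and by Proposition~\ref{locexc} in case (ii). In view of Theorem~\ref{universal} and the last assertion of Proposition~\ref{addexc}, we need only show that $\bar T:\CM\to\CX$ is locally exact.

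A zero morphism into $A$ factors through $q_1i_1$, which $T$ takes to zero. So $\bar T$ preserves zero morphisms. As $(Ti_1,Tq_1)$ is exact, it follows that $\bar T$ preserves the cofibre sequence
\begin{equation}\label{generic}
i_1i_1^*\Ra1_{\Cyl A}\Ra q_1^*q_1,
\end{equation}
and hence all its whiskerings. Now a 2-cell $\phi$ in $\CM(B,A)$ is the same as a morphism $B\xra{w}\Cyl A$ of $\CM$ into the category of arrows. In $\CM$, the adjoints $i_1^*$ and $i_0^*$ are the source and target functors. So whiskering \eqref{generic} by $i_0^*$ and $w$ gives the cofibre sequence of $\phi$. Therefore $\bar T$ preserves all cofibre sequences. This proves (i) and (ii).

For (iii), the autoequivalence $(-)^{\op}$ of $\Cat_R$ preserves exact pairs. By the universal property of cylinders, $(\Cyl A)^{\op}$ is the cylinder on $A^{\op}$ with $i_0$ and $i_1$ interchanged and with projection $p^{\op}$. So, up to equivalence, $(-)^{\op}$ permutes the pairs \eqref{three}, and composition with it interchanges positive and negative functors. Now apply Proposition~\ref{split}.
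\end{proof}

No infinite colimits are assumed in the homs of $\CX$, although those of $\bMod_R$ have them all. Comparing parts (i) and (ii) gives:

\begin{corollary}
A locally exact 2-functor $\bCat_R\to\CX$ has a locally exact extension to $\bMod_R$ if and only if it is localizing. The space of such extensions is then contractible.
\end{corollary}

Efimov \cite{Ef1} proved that a localizing invariant with values in a stable category extends uniquely to dualizable categories and the maps between them. In the objective version the extension acts on all cocontinuous functors.

\begin{corollary}\label{efimov}
Suppose the underlying category of $\CX$ is idempotent complete. Each positive localizing functor $\Cat_R\to\CX$ extends uniquely to a positive localizing functor $\Dual_R\to\CX$, and this extends uniquely to a locally exact 2-functor $\bDual_R\to\CX$.
\end{corollary}
\begin{proof}
By Theorem~\ref{main}(ii), it suffices to show that restriction from $\bDual_R$ to $\bMod_R$ is an equivalence on locally exact 2-functors into $\CX$. The inclusion is full, and every object is a retract of one in its image. So, for 2-functors into the 2-category of presheaves on $\CX$, restriction is conservative and has a fully faithful left adjoint given by Kan extension. It is therefore an equivalence. The representables are closed under retracts, so the same holds for 2-functors into $\CX$. Local exactness passes to the extension because retracts of exact functors are exact.
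\end{proof}

\begin{example}
Let $R$ be finite spectra and $\lambda$ an uncountable regular cardinal. The functors $A\mapsto\Ind(A)^\lambda$ and $A\mapsto\Ind(A)^\lambda/A$, used in Section 9 of \cite{BGT} to deloop $K$-theory, preserve exact sequences. So does the internal hom of $\Dual_R$ out of a proper $\omega_1$-compact object \cite{Ef2}. All three act on natural transformations, and so are positive. By Theorem~\ref{main} and Corollary~\ref{efimov}, each acts coherently, in just one way, on arbitrary cocontinuous functors between dualizable categories.
\end{example}

\section{Uniqueness for finitary invariants}

Let $R$ and $S$ be rigid bases. A functor $F:\Cat_R\to\Cat_S$ is \emph{finitary} when it preserves filtered colimits. These colimits are formed on underlying categories. If $F$ is positive and localizing, we have its extension $\bar F:\bMod_R\to\bMod_S$. We identify objects $a\in A$ with morphisms $R\xra{a}A$ in $\Cat_R$.

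\begin{lemma}\label{generate}
Suppose $F$ is positive, localizing and finitary. Then $\bar F$ preserves colimits in the homs. Moreover, $FA$ is generated as a thick subcategory by the objects $(Fa)x$ with $a\in A$ and $x\in FR$.
\end{lemma}
\begin{proof}
The functor $m\mapsto C(m)$ is a left adjoint with values in cospans whose first leg is an embedding, and those cospans are closed under filtered colimits. So it takes filtered colimits in $\bMod_R(B,A)$ to filtered colimits in $\Cat_R$. For $x\in FA$ and $y\in FB$, we have
\[
\Map(x,(\bar Fm)y)\simeq\Map_{FC(m)}((Fi)x,(Fj)y).
\]
The right side preserves filtered colimits in $m$. Such $x$ and $y$ are compact generators, so $\bar F$ preserves filtered colimits in the homs. Being locally exact, it preserves all colimits in the homs.

For $a,b\in A$ and $m\in\bMod_R(A,A)$, we have $\Map(ba^*,m)\simeq\Map(b,ma)$. If these spaces are all contractible then $m$ vanishes on compact objects, and so is zero. Hence the modules $ba^*$ generate $\bMod_R(A,A)$ under colimits.

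Suppose $z\in\Ind FA$ is right orthogonal to all the $(Fa)x$; that is, $(Fa)^*z\cong0$ for all $a$. Then $(\bar Fm)z\cong0$ for $m=ba^*$, and therefore for all $m$. Taking $m=1_A$ gives $z\cong0$. So the $(Fa)x$ are compact generators of $\Ind FA$, as required.
\end{proof}

\begin{lemma}\label{compare}
Let $\alpha:F\to G$ be a transformation between positive, localizing, finitary functors. If $\alpha_R$ is an equivalence then so is $\alpha$.
\end{lemma}
\begin{proof}
Call a cospan $R\xra{a}A\xla{b}R$ \emph{good} when $\alpha_A$ induces an equivalence
\[
\Map((Fa)x,(Fb)y)\longrightarrow\Map((Ga)\alpha_Rx,(Gb)\alpha_Ry)
\]
for all $x,y\in FR$. The two sides are $\Map(x,\bar F(a^*b)y)$ and $\Map(\alpha_Rx,\bar G(a^*b)\alpha_Ry)$. The canonical morphism of cospans $g:C(a^*b)\to A$ has $\theta_g$ invertible, and so induces equivalences on both sides. Thus goodness depends only on the object $v=a^*b$ of $\bMod_R(R,R)=\Ind R$.

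If $v\in R$, it arises from the cospan $R\xra{1}R\xla{v}R$, which is good by hypothesis. In general $v$ is a filtered colimit of objects $v_\mu\in R$. Then $C(v)$ is the filtered colimit of the good cospans $C(v_\mu)$, and is good because $F$ and $G$ are finitary.

So $\alpha_A$ is fully faithful on the generators of Lemma~\ref{generate}, which are closed under shifts, and it takes them onto the generators of $GA$. It is therefore an equivalence.
\end{proof}

\begin{theorem}\label{finitary}
The functor
\begin{align*}
\Cat_{R\ot S}\times\Cat_{R\ot S}&\longrightarrow\Fun(\Cat_R,\Cat_S),\\
(D,D')&\longmapsto\bigl(A\mapsto(A\ot_RD)\times(A^{\op}\ot_RD')\bigr)
\end{align*}
is fully faithful. Its image consists of the functors which preserve exact sequences and filtered colimits.
\end{theorem}
\begin{proof}
Factors and finite products of finitary functors are finitary. By Proposition~\ref{split} and the last paragraph of the proof of Theorem~\ref{main}, it suffices to show that $D\mapsto-\ot_RD$ is an equivalence onto the positive, localizing, finitary functors. The functor $-\ot_RD$ is finitary. It is positive and localizing because it is the restriction of the locally exact 2-functor $-\ot_{\Ind R}\Ind D$.

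In the other direction, Theorem~\ref{main}(i) extends each such $F$ to a locally exact 2-functor $\bCat_R\to\bCat_S$, functorially for all transformations. So the monoidal category $R\simeq\bCat_R(R,R)$ acts on $FR$, making it an object of $\Cat_{R\ot S}$. For $F=-\ot_RD$ this recovers $D$, naturally in $D$. The effect on homs
\[
A\simeq\bCat_R(R,A)\longrightarrow\bCat_S(FR,FA)
\]
is exact and equivariant for the actions of $R$ by precomposition. It transposes to a morphism $A\ot_RFR\to FA$ which is natural in $A$ and $F$, and is an equivalence for $A=R$. By Lemma~\ref{compare}, it is always an equivalence.
\end{proof}

Thus a finitary objective localizing invariant which vanishes on $R$ vanishes everywhere. This is false for invariants valued in spectra: Bass's $NK$ vanishes on $\mathbb Z$ but not on $\mathbb Z[t]/(t^2)$. We conclude by imposing the dimension axiom.

\begin{corollary}
Let $R$ be the category of finite spectra. An endofunctor $F$ of $\Cat_R$ which preserves exact sequences and filtered colimits, and has $FR\simeq R$, is equivalent to the identity or to $(-)^{\op}$.
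\end{corollary}
\begin{proof}
In Theorem~\ref{finitary} we have $R\ot R\simeq R$ and $D\times D'\simeq R$. The sphere spectrum generates $R$ and has no nontrivial idempotent endomorphism. So one of $D$ and $D'$ is zero and the other is $R$.
\end{proof}

\end{document}
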